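# The classification of tame symmetric algebras of period four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, by explicit quivers and relations, the tame symmetric algebras with at least three simple modules in which every simple module has period four. There is no restriction on the size or shape of the quiver, or on the characteristic. All these algebras are periodic of period four. Those with at least four simple modules are generalized weighted surface algebras or higher tetrahedral algebras.

## 1. Introduction

Algebras are finite-dimensional, basic and connected over an algebraically closed field $K$, and $n$ is the number of simple modules. Paths are composed from left to right, and *tame* means not wild. A tame symmetric algebra is *TSP4* if it has period four as a bimodule. It is of *generalized quaternion type* (GQT) if it is representation-infinite and its simple modules have period four.

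### Previous results

Erdmann [E] treated algebras of quaternion type, which have $n\le3$. Erdmann and Skowroński introduced weighted surface algebras [ES1, ES3]. They proved that a GQT algebra with $n\geq 3$ and 2-regular Gabriel quiver is socle equivalent to a weighted surface algebra or is a higher tetrahedral algebra [ES2]. An extension to biregular quivers is reported in [EJS, Theorem 3.6].

Generalized weighted surface algebras were constructed in [HSS, SS]. Skowroński suggested that they might exhaust the TSP4 algebras (see the introduction of [SS]). The best result I know with no hypothesis on the shape of the quiver is the main theorem of Erdmann, Jaworska-Pastuszak and Skowyrski [EJS]: a TSP4 algebra with $n\in\{3,4,5\}$ is socle equivalent to a generalized weighted surface algebra. That paper leaves open $n\ge6$, and also the conjecture that GQT algebras are TSP4.

### The new results

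Let $\Delta$ be a connected quiver with at least two vertices, in which two arrows start and two arrows end at every vertex. Let $f$ be a permutation of the arrows such that $f^3=1$ and $f\alpha$ starts where $\alpha$ ends. Write $\bar\alpha$ for the other arrow with the same source as $\alpha$, and put $g\alpha=\overline{f\alpha}$.

Choose a set $E$ of $f$-fixed loops. These loops and their vertices are *special*, and the other arrows are *ordinary*. The $f$-orbits of ordinary arrows are *faces*. An ordinary $f$-fixed loop is a *border loop*.

Let $R$ be the completion of $K\Delta/(\epsilon^2-\epsilon:\epsilon\in E)$ at the ideal generated by the ordinary arrows. It is the completed path algebra of the *split quiver*, in which a special vertex $i$ is replaced by two vertices, with idempotents $\epsilon$ and $e_i-\epsilon$. We assume $|\Delta_0|+|E|\ge3$.

A *datum* $\mathcal D$ consists of $(\Delta,f,E)$, integers $m_\alpha\ge1$ and scalars $c_\alpha\ne0$ constant on $g$-orbits, and scalars $b_\alpha$ that vanish unless $\alpha$ is a border loop. Let $B_\alpha$ be the $m_\alpha$-th power of the $g$-cycle starting with $\alpha$, and write $B_\alpha=\alpha\alpha^\vee$. Define $\Lambda(\mathcal D)$ as the quotient of $R$ by the closed ideal generated by
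$$\rho_\alpha=f(\alpha)f^2(\alpha)-c_\alpha\alpha^\vee-b_\alpha\alpha^3\qquad(\alpha\text{ ordinary}).$$

An *angle function* $\theta$ gives weight $0$ to special loops and positive rational weights to ordinary arrows, with $\theta(\alpha)+\theta(f\alpha)+\theta(f^2\alpha)=1$ for ordinary $\alpha$. Weights add along paths. A datum is *admissible* if some angle function satisfies $\theta(B_\alpha)>1$ for all $\alpha$. We also need five explicit *exceptional* families, one with $n=3$ and four with $n=6$, listed in §3.3.

**Theorem A.** For an algebra $\Lambda$ with $n\ge3$, the following are equivalent.

1. $\Lambda$ is tame and symmetric, and $\Omega^4S\cong S$ for every simple module $S$.
2. $\Lambda$ is a representation-infinite TSP4 algebra.
3. $\Lambda\cong\Lambda(\mathcal D)$ for an admissible or exceptional datum $\mathcal D$.

If $\operatorname{char}K\ne2$, one can take all $b_\alpha=0$.

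As in [EJS, §3.2], generalized weighted surface algebras are obtained from weighted surface algebras by the mutations that create blocks of types IV and V. As in [SS], socle terms at border loops are allowed.

**Corollary B.** For $n\ge3$, the GQT and TSP4 algebras coincide. For $n\ge4$, each is isomorphic to a generalized weighted surface algebra or to a higher tetrahedral algebra. The same holds for $n=3$ if a block of type IV may be glued to itself.

Compared with [EJS], this removes the bound on $n$, assumes periodicity only for simple modules, and gives presentations up to isomorphism.

The proviso for $n=3$ is necessary. Take two vertices, a face $(\alpha,\beta,\eta)$ with $\eta$ a loop, and a special loop at the other vertex. This datum is admissible when $1/m_\eta+1/m_\alpha<1$. For $m_\eta\ge3$ its Gabriel quiver is $\bullet\rightleftarrows\bullet\rightleftarrows\bullet$ with a loop in the middle. This is the quiver $3\mathcal C$ of [E]. It is missing from the list in [EJS], whose theorem needs the same proviso. For $m_\eta=2$, compare [Z].

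### Method

We mutate until the number of arrows cannot be lowered, determine the resulting quivers using wild trees, and read off the relations from the symmetrizing form.

Simplifying quivers by mutation comes from [EJS]. The rotation of relations in §4 refines arguments of [EHS]. The mutation formulas follow [DWZ, LF], special loops come from [CB], and the periodicity argument is modelled on [L]. We use no earlier classification in Theorem A, except [ES2] for the Markov quiver, the oriented triangle with doubled arrows.

## 2. Mutation

Let $\mathcal Q$ be the class of algebras with $n\geq3$ satisfying condition 1 of Theorem A. Fix $\Lambda=KQ/I\in\mathcal Q$, with Gabriel quiver $Q$ and radical $J$. Put $P_i=e_i\Lambda$ and $p_i=\dim P_i$. Write $d^-(i)$ and $d^+(i)$ for the in-degree and out-degree, and call $i$ a $(d^-(i),d^+(i))$-vertex.

For a vertex $v$, let $\boldsymbol\alpha$ be the row of outgoing arrows and $\boldsymbol\beta$ the column of incoming arrows. Since $\Omega^2S_v\cong\Omega^{-2}S_v$, there is an exact sequence
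$$0\to S_v\to P_v\xrightarrow{\boldsymbol\beta}P^-\xrightarrow{U}P^+\xrightarrow{\boldsymbol\alpha}P_v\to S_v\to0,\tag{2.1}$$
where $U$ has entries in $J$. Applying $\operatorname{Hom}(-,\Lambda)$ gives the corresponding sequence of left modules. By a dimension count, any $U$ with $\operatorname{im}U=\ker\boldsymbol\alpha$ and $U\boldsymbol\beta=0$ can be used.

We have
$$\hat p_v:=\sum_{v\to j}p_j=\sum_{j\to v}p_j>p_v.\tag{2.2}$$
Indeed, $\dim\Omega^2S_v=\hat p_v-p_v+1$. If $\Omega^2S_v=S_j$, then $\Omega^2S_j=S_v$, so $v$ and $j$ have no other neighbours and $n\le2$. It follows that
$$\text{no arrow }i\to j\text{ has }d^+(i)=d^-(j)=1.\tag{2.3}$$

**Lemma 2.1.** Let $\alpha\in e_vJe_i$, $\beta\in e_iJe_j$ and $\gamma\in e_jJe_k$ lie outside $J^2$. If $\alpha\beta=0=\beta\gamma$, then $d^-(v)=1$.

*Proof.* Take $\alpha$ as the first entry of $\boldsymbol\alpha$. Then $(\beta,0,\dots)^T$ is a minimal generator of $\ker\boldsymbol\alpha$, so it can be taken as the first column of $U$. Now $(\gamma,0,\dots)^T$ generates the local module $\ker U$. This module is essential in $P^-$, so $P^-$ is indecomposable. ∎

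Suppose there is no loop at $v$. Put $e=1-e_v$, $\Gamma=e\Lambda e$ and $N=\boldsymbol\beta\boldsymbol\alpha$. Both $N$ and $U$ have entries in $\operatorname{rad}\Gamma$. Let $T_v=(P_v\xrightarrow{\boldsymbol\beta}P^-)$, in degrees $-1,0$. Then $e\Lambda\oplus T_v$ is a tilting complex [D, Proposition 2.1]. Its endomorphism algebra is the *mutation* $\mu_v\Lambda$.

**Proposition 2.2.** Over $\Gamma\times Ke_v$ we have the presentations
$$\Lambda:\quad\boldsymbol\beta\boldsymbol\alpha=N,\quad\boldsymbol\alpha U=0,\quad U\boldsymbol\beta=0,$$
$$\mu_v\Lambda:\quad\boldsymbol\alpha^*\boldsymbol\beta^*=U,\quad\boldsymbol\beta^*N=0,\quad N\boldsymbol\alpha^*=0,$$
where stars denote reversed arrows. Moreover, $\mu_v\Lambda\in\mathcal Q$ and $\mu_v^2\Lambda\cong\Lambda$.

The last assertion was known up to socle equivalence; see [EJS, Theorem 2.6].

*Proof.* The first presented algebra maps onto $\Lambda$. By (2.1) and its dual, its four Peirce components are quotients of $\Gamma$, $e_v\Lambda e$, $e\Lambda e_v$ and
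$$K\oplus(e_v\Lambda e\otimes_\Gamma e\Lambda e_v)=K\oplus(\operatorname{coker}U)e_v=e_v\Lambda e_v.$$
So the map is an isomorphism.

Let $\boldsymbol\beta^*:P^-\to T_v$ be the inclusion, and let $\boldsymbol\alpha^*:T_v\to P^+$ be given by $U$. These satisfy the stated relations. Using injectivity of projectives, we find the following.

- $\operatorname{Hom}(e\Lambda,T_v)=(\operatorname{coker}\boldsymbol\beta)e=(\operatorname{coker}N)e$.
- Every map $T_v\to e\Lambda$ has the form $h\boldsymbol\alpha^*$. It vanishes exactly when $h$ factors through $N$.
- After subtracting a scalar, the degree $-1$ part of an endomorphism of $T_v$ factors through $\boldsymbol\beta$. The endomorphism is then homotopic to some $\boldsymbol\beta^*h\boldsymbol\alpha^*$.
- If $\boldsymbol\beta^*h\boldsymbol\alpha^*$ is null-homotopic, then $hU=\boldsymbol\beta s$ with $s\boldsymbol\beta=0$. Hence $s=\boldsymbol\alpha s'U$ for some $s'$, and $h\boldsymbol\alpha^*=Ns'\boldsymbol\alpha^*$.

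Thus, over $\mu_v\Lambda$, the map $\boldsymbol\beta^*$ has simple cokernel and kernel $\operatorname{im}N$. The same comparison of Peirce components proves the second presentation.

By [R], $\mu_v\Lambda$ is symmetric and stably equivalent to $\Lambda$. It is tame by [K]. Under the derived equivalence, its simple modules correspond to $S_v[1]$ and to the modules $X_j=P_j/e_jJe\Lambda$ for $j\ne v$. Indeed, $X_j$ has a basis consisting of $e_j$ and the arrows $j\to v$, so $\operatorname{Hom}(\boldsymbol\beta,X_j)$ is bijective.

By [GSS, Theorem 1.4], the fourth bimodule syzygy of $\Lambda$ is its twist by an automorphism fixing every $e_i$. This twist fixes $S_v$ and each $X_j$ up to isomorphism. Hence $\mu_v\Lambda\in\mathcal Q$. Finally, mutation interchanges $N$ and $U$, so it is an involution. ∎

Let $\operatorname{rk}N$ and $\operatorname{rk}U$ be the dimensions spanned by the entries of these matrices in $\operatorname{rad}\Gamma/\operatorname{rad}^2\Gamma$. The presentations show that mutation reverses the arrows at $v$, adds $\operatorname{rk}N$ arrows parallel to entries of $N$, and deletes $\operatorname{rk}U$ arrows parallel to entries of $U$.

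A vertex is *small* if it has no loop and either $\min(d^-,d^+)=1$ or $d^-=d^+=2$. It is *mixed* if it is a $(1,2)$- or $(2,1)$-vertex with $\operatorname{rk}N=\operatorname{rk}U=1$. Mutation at a mixed vertex leaves it mixed and preserves the number of arrows.

We call $\Lambda$ *reduced* if no sequence of mutations at mixed vertices, followed by one mutation at a small vertex, lowers the number of arrows. This property is preserved by mixed mutations and by taking opposite algebras.

## 3. The algebras $\Lambda(\mathcal D)$

### 3.1 Symmetry, tameness and periodicity

A *word* is a path in $\Delta$, with $\epsilon^2$ always shortened to $\epsilon$. Cyclic words are closed words up to rotation, with the same convention. A *turn* is a word $\alpha f(\alpha)$ with $\alpha$ ordinary. The words without turns follow $g$, and we call them *$g$-paths*. A *core* is a $g$-path that begins and ends with an ordinary arrow. A *trace* is a linear form vanishing on commutators.

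**Lemma 3.1.** Fix an angle function and a trace on $R$ that vanishes on all words of weight $>1$ containing a turn. Let $B$ be the highest power of a given $g$-cycle with $\operatorname{tr}B\ne0$, and suppose $\theta(B)>1$.

Let $C$ be a core along this cycle with $\theta(C)<\theta(B)$, and let $C'$ be the complementary core in $B$. Let $e,e'$ be idempotents of split vertices at the source and target of $C$. Then
$$\operatorname{tr}(eCe'C')=\pm\operatorname{tr}B,\qquad \operatorname{tr}(eDe'C')=0$$
for every core $D\ne C$ with $\theta(D)\ge\theta(C)$.

*Proof.* At a special vertex, expand the idempotent as $\epsilon$ or $1-\epsilon$. Omitting $\epsilon$ creates a turn, so those terms have trace zero. The remaining term has weight at least $\theta(B)$. It has nonzero trace exactly when it is the cyclic word $B$. ∎

**Proposition 3.2.** If $\mathcal D$ is admissible, then $\Lambda(\mathcal D)$ is a finite-dimensional TSP4 algebra. Any trace on it that is nonzero on all $B_\alpha$ is nondegenerate.

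*Proof.* **(i) Words of weight $>1$ containing a turn vanish.** Work modulo an arbitrary power of the arrow ideal. Take a counterexample $y\,\alpha f(\alpha)\,z$ of maximal weight, and among these a shortest one. Put $\gamma=f^2\alpha$.

By maximality, the word equals $c_\gamma y\gamma^\vee z$, and $y\gamma^\vee z$ has no turn. The relation $\rho_\gamma$ shows that a special loop adjacent to $\alpha f(\alpha)$ could be deleted, so there is none. Hence $y$ is trivial or ends with $\gamma$, and $z$ is trivial or starts with $\gamma$. Neither contains a turn.

This applies to every turn in the word. So the word follows $f$ and has length at most three, a contradiction.

**(ii) Nondegeneracy.** For ordinary $\alpha$, the relations give
$$c_\alpha B_\alpha=\alpha f(\alpha)f^2(\alpha)=c_{\bar\alpha}B_{\bar\alpha}.$$
By (i), ordinary arrows annihilate this element. At a special vertex the identity says $\epsilon^\vee\epsilon=\epsilon\epsilon^\vee$.

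Thus $e\Lambda(\mathcal D)e'$ is spanned by the elements $eCe'$, with $C$ a core lighter than the $B_\alpha$ of its orbit, together with $e$ and one further element $\omega_e$ if $e=e'$. Here $\omega_e=B_\alpha$ at a nonspecial vertex and $\omega_e=e\epsilon^\vee e$ at a special one. In particular, the dimension is finite.

For a trace as in the statement, $\operatorname{tr}\omega_e\ne0$. Consider a nontrivial combination of the spanning elements. If it involves $e$, it pairs nontrivially with $\omega_e$. Otherwise, if it involves some $eCe'$, choose such a $C$ of least weight and pair with $C'$, using Lemma 3.1. In the remaining case its trace is nonzero.

**(iii) Existence of a trace.** Put $\operatorname{tr}B_\alpha=c_\alpha^{-1}$. Give trace zero to the other cyclic words that have weight $>1$ or contain no turn. We need
$$\operatorname{tr}(f(\gamma)f^2(\gamma)z)=c_\gamma\operatorname{tr}(\gamma^\vee z)+b_\gamma\operatorname{tr}(\gamma^3z).$$
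If the word on the left has weight $>1$, both sides vanish. Otherwise, use this equation as a definition, by descending induction on weight.

The choice of turn does not matter. For two disjoint turns, both choices give the result of replacing both, by induction. If two turns overlap, the word is either the square of a border loop, where the choices agree, or a face cycle, possibly followed by a special loop. In the latter case every choice gives $1$. So $\Lambda(\mathcal D)$ is symmetric.

**(iv) Tameness.** The associated graded algebra for the weight filtration is a quotient of the clannish algebra $K\Delta/(\text{turns},\epsilon^2-\epsilon)$. It is tame by [CB]. An algebra with a tame degeneration is tame [G].

**(v) Periodicity.** Write $\Lambda=\Lambda(\mathcal D)$. In $R$ we have
$$\sum_{\alpha\text{ ordinary}}[\alpha,\rho_\alpha]=\sum_{\epsilon\in E}c_\epsilon[\epsilon,\epsilon^\vee].$$
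The diagonal Peirce components of the right side vanish. So $\sum_a[a,\rho_a]=0$, where $a$ runs over the arrows of the split quiver and $\rho_a$ is the corresponding component of a relation.

Let $\mathbb P_2\xrightarrow{d_2}\mathbb P_1\xrightarrow{d_1}\mathbb P_0\to\Lambda\to0$ be the standard exact sequence of bimodules, with projective generators indexed by the $\rho_a$, the arrows and the vertices. The identity says that the $\Lambda^e$-dual $d_3:\mathbb P_0\to\mathbb P_2$ of $d_1$ satisfies $d_2d_3=0$.

Symmetry gives $\ker d_3\cong\operatorname{Hom}_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda$ and $\dim\mathbb P_2=\dim\mathbb P_1$. Thus $\ker d_2$ and $\operatorname{im}d_3$ both have dimension $\dim\mathbb P_0-\dim\Lambda$. Hence $\Omega^4_{\Lambda^e}\Lambda\cong\Lambda$. The period is exactly four by (2.2). ∎

For $E=\varnothing$ these are the weighted surface algebras, with socle terms allowed. The usual definition adds zero relations instead of completing. It gives a symmetric quotient in which the $B_\alpha$ survive, hence the same algebra.

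### 3.2 Flips and folds

Let $\mathcal D$ be admissible. An ordinary arrow $\xi$ is *virtual* if $B_\xi$ has exactly two ordinary letters. Then $B_\xi$ contains no special loop, since otherwise those two letters would form a turn, of weight $<1$. So $B_\xi=\xi\eta$, possibly with $\eta=\xi$.

The virtual arrows are the only linear terms of the relations. The Gabriel quiver is therefore the split quiver with the virtual arrows deleted.

The faces of $\xi:v\to u$ and $\eta:u\to v$ have the form $(\xi,\alpha',\beta)$ and $(\eta,\alpha,\beta')$, where
$$a\xrightarrow{\beta}v\xrightarrow{\alpha}b\xrightarrow{\beta'}u\xrightarrow{\alpha'}a.\tag{3.1}$$
Since $\theta(\xi\eta)>1$, these faces are distinct unless $\xi=\eta$. The vertices $u,v$ are nonspecial and different from $a,b$. We have $\theta(\xi)>\theta(\bar\xi)$ for every virtual $\xi$, so the arrows in (3.1) are not virtual.

We apply Proposition 2.2 as follows. Replace the length-two paths through $v$ by new generators, the entries of $N$. Keep the relations that do not start or end at $v$, and add the three new matrix relations.

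**Flip.** Let $v$ be nonspecial, without a loop, and not incident with a virtual arrow. Its faces are $(\alpha_s,\gamma_s,\beta_s)$ for $s=1,2$, with $\alpha_s$ starting at $v$. For $s\ne t$, write $B_{\alpha_s}=\alpha_sZ_{st}\beta_t$. Then
$$U_{ss}=\gamma_s,\qquad U_{st}=-c_{\alpha_s}Z_{st}.$$
In the mutation, eliminate $\gamma_s=\alpha_s^*\beta_s^*$ and $N_{ss}=c_{\gamma_s}\gamma_s^\vee$, and put $\nu_{ts}=-N_{ts}$. The new relations are
$$\alpha_s^*\beta_t^*=-c_{\alpha_s}Z_{st},\qquad\beta_t^*\nu_{ts}=c_{\gamma_s}\beta_s^*\gamma_s^\vee,\qquad\nu_{ts}\alpha_s^*=c_{\gamma_t}\gamma_t^\vee\alpha_t^*.$$
So $\mu_v\Lambda(\mathcal D)=\Lambda(\mathcal D')$, where $\mathcal D'$ has new faces $(\alpha_s^*,\beta_t^*,\nu_{ts})$. In each cycle $B$, we replace $\beta_t\alpha_s$ by $\nu_{ts}$ and $\gamma_s$ by $\alpha_s^*\beta_s^*$. Its parameter changes sign once for each occurrence of a $\nu$.

For admissibility, put $\lambda_s=\theta(\gamma_s)/(\theta(\gamma_1)+\theta(\gamma_2))$. For small rational $\kappa>0$, set
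$$\theta(\nu_{ts})=\min\{\theta(\beta_t\alpha_s),1-\kappa\},\quad\theta(\alpha_s^*)=\lambda_s(1-\theta(\nu_{ts})),\quad\theta(\beta_t^*)=\lambda_t(1-\theta(\nu_{ts})).$$
Then $\theta(\alpha_s^*\beta_s^*)\ge\theta(\gamma_s)$. A cycle $B$ can lose weight only if it contains a $\nu_{ts}$ of weight $1-\kappa$. Since $\alpha_s$ was not virtual, the rest of that cycle has weight bounded away from zero. So $\mathcal D'$ is admissible.

**Fold.** Let $v$ be as in (3.1), with $u\ne v$. Write $B_\alpha=\alpha Z\beta$ and $B_{\alpha'}=\alpha'Z'\beta'$. Eliminating $\xi$ and $\eta$ gives
$$N=\beta\alpha,\qquad U=c_\xi^{-1}\beta'\alpha'-c_\alpha Z.\tag{3.2}$$
In the mutation, merge $u$ and $v$ into a special vertex with $\epsilon=e_u$. Put $\tau=c_\xi^{-1}N$, $\tilde\beta=\beta'+\alpha^*$ and $\tilde\alpha=\alpha'-c_\xi\beta^*$. The relations become
$$\tilde\beta\tilde\alpha=c_\xi c_\alpha Z,\qquad\tilde\alpha\tau=c_{\alpha'}\epsilon\tilde\alpha Z',\qquad\tau\tilde\beta=c_{\alpha'}Z'\tilde\beta\epsilon.$$
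Again the mutation is some $\Lambda(\mathcal D')$. The two faces are replaced by $(\tilde\beta,\tilde\alpha,\tau)$. In the cycles $B$, the path $\beta\alpha$ becomes $\tau$ and $\beta'\alpha'$ becomes $\tilde\beta\epsilon\tilde\alpha$. Each occurrence of $\tau$ multiplies the parameter by $c_\xi$.

Give $\tilde\beta,\tilde\alpha$ the weights of $\beta',\alpha'$. Then $\theta(\tau)=1-\theta(\beta'\alpha')>\theta(\beta\alpha)$, so $\mathcal D'$ is admissible.

**Unfold.** Every special vertex of an admissible datum arises by a fold from an admissible datum. Reverse the construction with $c_\xi=1$ and $\theta(\alpha)=\theta(\beta)=\theta(\tau)/2-\kappa$, which gives $\theta(\xi\eta)=1+2\kappa$. By Proposition 2.2, this computes the mutation at the idempotent $e_i-\epsilon$.

### 3.3 Exceptional data

Glue two copies of (3.1), with their virtual arrows, along $a\ne b$. The Gabriel quiver consists of paths $x_s=\beta_s\alpha_s$ from $a$ to $b$ and $y_s=\beta_s'\alpha_s'$ from $b$ to $a$, for $s=1,2$. This is the *spherical quiver*. Gluing two copies with virtual loops gives the *triangle quiver* $\bullet\rightleftarrows\bullet\rightleftarrows\bullet$, in which $a=b$ and $y_s=x_s$.

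Take $m=1$ on the nonvirtual orbits. Eliminating virtual arrows gives the relations
$$\alpha_sY_s,\quad Y_s\beta_s,\quad\alpha_t'X_t,\quad X_t\beta_t',\qquad\text{where }Y_s=\sum_th_{st}y_t,\quad X_t=\sum_sh_{st}x_s.\tag{3.3}$$
Here $h_{ss}$ is the inverse parameter of the $s$-th virtual orbit, and $-h_{st}$ is the parameter of $x_sy_t$ for $s\ne t$. So $h$ is any matrix with nonzero entries, symmetric in the triangle case.

For $\det h\ne0$ these are the non-singular spherical and triangle algebras, which are TSP4 by [ES3]. The additional zero relations used there are redundant, because (2.1) allows only one minimal relation per arrow.

The *exceptional data* are these two families and three families obtained from the non-singular spherical one:

- its flip at $a$, which is tetrahedral;
- its fold at the middle vertex of $x_1$;
- its fold at the middle vertices of both $x_1$ and $x_2$.

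The formulas of §3.2 apply without an angle function. So all five families lie in $\mathcal Q$, and they are periodic by step (v) above.

## 4. The quiver of a reduced algebra

In this section $\Lambda\in\mathcal Q$ is reduced and $Q$ is not the Markov quiver. Each result also holds dually and after mixed mutations.

### 4.1 Free paths and triangles

A path is *free* if it occurs in no element of $I$. A *free tree* is a finite tree quiver with a map to $Q$ that sends all paths to free paths. We require the map to be injective on the arrows starting at any given vertex, and on those ending there.

A free tree is Dynkin or Euclidean. Indeed, the quotient of $KQ$ by all non-free paths is a tame monomial algebra. Its universal covering is tame [DS, Proposition 2], and contains the path category of the tree as a full subcategory.

Lift the matrix $U$ in (2.1) to $KQ$. Put $w_v=\boldsymbol\alpha U\boldsymbol\beta$ and $w=\sum_vw_v$. Deleting a given initial arrow from $w$ yields a relation. By (2.1) and its dual, these relations form a minimal generating set of $I$ in the completed path algebra. The same holds for terminal arrows.

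A minimal non-free path occurs in a member of each generating set. This gives the following rotation rule.

**(R)** If $\alpha_1\cdots\alpha_k$ is minimal non-free, there are arrows $\delta,\delta'$ from its target to its source such that $\alpha_1\cdots\alpha_k\delta$ and $\delta'\alpha_1\cdots\alpha_k$ occur in $w$. In particular, $\alpha_2\cdots\alpha_k\delta$ and $\delta'\alpha_1\cdots\alpha_{k-1}$ are non-free.

Since $\Lambda/J^2$ is tame, a double arrow $i\rightrightarrows j$ has $d^+(i)=d^-(j)=2$. There are no consecutive double arrows $i\rightrightarrows j\rightrightarrows k$. Otherwise the three vertices are distinct and, as $Q$ is not Markov, there is at most one arrow $k\to i$. The quotient on the four displayed arrows then has at most one relation. Its Tits form is negative at $(1,2,1)$, so it is wild [P].

Comparing the quadratic parts of the two generating sets gives an invertible, endpoint-preserving linear map $\sigma$ on the span of the arrows such that $\alpha\beta\gamma$ and $\beta\gamma\sigma(\alpha)$ have the same coefficient in $w$. At least two arrows of any 3-cycle have no parallel arrow, and $\sigma$ just rescales those. So occurrence of a 3-cycle in $w$ is invariant under rotation.

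Call the 3-cycles occurring in $w$ *triangles*, and their arrows *triangular*. A path of length two is non-free exactly when it lies in a triangle.

We normalize the presentation in two ways.

**(N1)** Let $i\rightrightarrows j$ satisfy $\min(d^-(i),d^+(j))\le2$. For each path $j\to z\to i$, the cubic part of $w_z$ determines a linear combination of the two parallel arrows. There are at most two such combinations. Choose the two arrows so that each combination is a multiple of an arrow. Then each path $j\to z\to i$ lies in at most one triangle.

**(N2)** Suppose $i\xrightarrow\beta j\xrightarrow\alpha a\xrightarrow\tau i$ is a triangle, there is a path $j\xrightarrow\gamma k\xrightarrow\delta a$, and no other arrows meet $j,k,a$. Add a multiple of $\gamma\delta$ to $\alpha$ to remove $\beta\gamma\delta\tau$ from $w_i$. Then $\beta\gamma\delta$ and $\gamma\delta\tau$ are free.

Let $v$ be small, and let $r(v)$ count the non-free paths of length two through $v$. By (N1), each gives an entry of $N$ in $\operatorname{rad}^2\Gamma$, and the corresponding entries of $U$ are independent modulo $J^2$. Since $\Lambda$ is reduced,
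$$r(v)\le\operatorname{rk}U\le\operatorname{rk}N\le d^-(v)d^+(v)-r(v).\tag{4.1}$$
In particular, arrows at a $(1,1)$-vertex are not triangular. A $(1,2)$- or $(2,1)$-vertex either has $r=1$ and is mixed, or has $r=0$. In the second case we call it a *fork*.

At a mixed $(1,2)$-vertex $j$, we write $i\xrightarrow\beta j\xrightarrow\alpha a\xrightarrow\tau i$ for the triangle and $\gamma:j\to k$ for the other arrow, which is not triangular. Mutation at $j$ reverses the arrows at $j$, deletes an arrow $a\to i$ and adds an arrow $i\to k$.

### 4.2 Degrees and arms

A *forward arm* of an arrow $\beta$ is a free tree with a distinguished leaf, its *root*, at the source of an edge labelled $\beta$. *Backward arms* are dual. By (4.1), every arrow has arms with two edges in both directions.

Say that $\beta$ *leads on* if some free path starting with $\beta$ either ends at a vertex with $d^-\ge2$ or has two free extensions by one arrow.

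**Lemma 4.1.** All in-degrees and out-degrees are at most two, and every arrow leads on. At a mixed $(1,2)$-vertex, $d^+(k)=1$ in the notation above.

*Proof.* Suppose $\beta:i\to j$ does not lead on. Then $d^-(j)=1$, there is exactly one free continuation $\gamma:j\to k$, and $d^-(k)=1$. By (2.3) and (4.1),
$$j\text{ is a mixed }(1,2)\text{-vertex and }d^-(k)=1.\tag{4.2}$$

Assume $d^+(i)\ge3$. An arrow that leads on has a forward arm with at least three edges. Joining it to two other forward arms at $i$ would give a free tree properly containing $\widetilde E_6$. So every arrow from $i$ satisfies (4.2).

Choose one and mutate at $j$. The out-degree of $i$ is unchanged, so the new arrow $i\to k$ also satisfies (4.2). Hence $k$ was a $(1,1)$-vertex of $Q$, with an arrow $\delta:k\to l$, and $l$ has in-degree one after mutation. Before mutation, $d^-(l)\ge2$ by (2.3). Only $a$ loses in-degree, so $l=a$ and $d^-(a)=2$. Now $p_j=p_a$, and
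$$\hat p_a=p_j+p_k=p_a+p_k=p_i.$$
Thus $\tau$ is the only arrow from $a$. By (N2), $\beta\gamma\delta$ is free, so $\beta$ leads on. This contradiction and its dual bound all degrees.

A mixed mutation raises $d^+(k)$ by one, so $d^+(k)=1$.

Finally, assume (4.2), and let $\delta:k\to l$ be the arrow from $k$. Since $d^-(l)=2$, it suffices to show that $\beta\gamma\delta$ is free. If $l=a$, use (N2) as above.

Suppose $l\ne a$ and $\beta\gamma\delta$ is not free. By (R), there is a minimal non-free path $\gamma\delta\zeta$ with $\zeta:l\to i$. It occurs in the unique generating relation $\alpha U_\alpha+\gamma U_\gamma$ starting at $j$. Hence $U_\gamma=\delta z$ with $z\notin J^2$.

In $\mu_j\Lambda$, the elements $\delta$ and $z$ can still be taken as arrows, and $\gamma^*\beta^*=\delta z$. So both arrows leaving the $(1,2)$-vertex $k$ are triangular. This contradicts (4.1). ∎

We can now construct long arms. Start with a shortest path witnessing that $\beta$ leads on. If its target has $d^-=2$, attach a backward arm of the other incoming arrow. Otherwise, attach the two free extensions.

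By induction and duality, for every $L$ each arrow has arms with a branch vertex or at least $L$ edges. Call an arm *big* if this holds with $L=6$. In these forward arms, the interior vertices of directed paths from the root have in-degree one in $Q$.

A tree with three legs is wild if one leg is big and another has at least two edges, since it properly contains $\widetilde E_8$ or some $\widetilde D_m$. So if $\alpha\beta_1$ and $\alpha\beta_2$ are distinct free paths, we have:

**(Y1)** If the source of $\alpha$ has $d^+=2$, then the targets of the $\beta_s$ have $d^-=1$, and no path $\alpha\beta_s\gamma$ is free.

**(Y2)** No free tree extending the star $\alpha,\beta_1,\beta_2$ has one $\beta$-leg big and the other with at least two edges.

### 4.3 Local structure

A *diamond* consists of paths
$$o\xrightarrow\alpha v\xrightarrow{\beta_s}j_s\xrightarrow{\gamma_s}u\xrightarrow\delta o\qquad(s=1,2)$$
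that both occur in $w$, with no other arrows at $v,j_1,j_2,u$.

**Lemma 4.2.** Every fork lies in a diamond.

*Proof.* Let $v$ be a $(1,2)$-fork, with arrows $\alpha:o\to v$ and $\beta_s:v\to j_s$. By (2.3) and (Y1), $d^-(j_s)=1$ and every path $\alpha\beta_s\gamma$ is minimal non-free. By (R), every successor of $j_s$ is a predecessor of $o$.

If $j_s$ were a fork, its successors $u$ would likewise have $d^-(u)=1$. This gives $p_o\le\hat p_u=p_{j_s}<p_v<p_o$, which is impossible. So $j_s$ is a $(1,1)$-vertex, and there are arrows $j_s\xrightarrow{\gamma_s}u_s\xrightarrow{\delta_s}o$. We have
$$p_o=p_{j_1}+p_{j_2},\qquad p_{u_s}=p_v>p_{j_t},\qquad d^-(u_s)=2.$$
If $u_1=u_2$, then $\hat p_{u_1}=p_o$, and we have a diamond.

Suppose $u_1\ne u_2$. The second arrow $\alpha':o\to v'$ has $p_{v'}=p_v$. Both paths $\delta_s\alpha$ are free, since there is no arrow $v\to u_s$. By the dual of (Y2), we may assume $d^+(u_2)=1$.

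The second arrow $\gamma_2':j_2'\to u_2$ then has $p_{j_2'}=p_{j_1}<p_v$. So no predecessor of $u_2$ is a successor of $o$, and $u_2$ is a fork. By the dual of the first part, $j_2'$ is a $(1,1)$-vertex whose predecessor is a successor of $o$. This gives an arrow $\beta_2':v'\to j_2'$.

There is no arrow $v\to j_2'$, so $\gamma_2'\delta_2\alpha$ is free. The dual of (Y2) now forces $d^+(u_1)=1$. We obtain $j_1',\beta_1',\gamma_1'$ in the same way. Since $\hat p_{v'}=p_o$, the vertex $v'$ is a fork, and these nine vertices exhaust $Q$.

Apply the first paragraph and (R) at $v$ and $v'$. They give
$$\gamma_1\delta_1\alpha\in J^4,\qquad\delta_1\alpha'\beta_1'\in J^4,\qquad\alpha'\beta_2'\gamma_2'\in K\alpha\beta_2\gamma_2+J^4.$$
Hence $e_{j_1}J^5=e_{j_1}J^6=0$. All cycle lengths are divisible by four, and the only 4-cycle at $j_1$ lies in $J^5$. So $e_{j_1}Je_{j_1}=0$, contradicting symmetry. ∎

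A *square* is a cycle of the shape (3.1) in $Q$, with $u,v$ both $(1,1)$-vertices, having a non-free subpath of length three. We allow $u=v$. By (R), all its subpaths of length three are then non-free. By (2.3), $a$ and $b$ are $(2,2)$-vertices.

**Lemma 4.3.** A non-triangular arrow at a $(2,2)$-vertex lies in a square or a diamond.

*Proof.* By duality, consider $\alpha:v\to b$, where $b$ is a $(2,2)$-vertex with outgoing arrows $\beta_s:b\to u_s$.

Suppose $d^+(v)=1$. If $v$ is a fork, use Lemma 4.2. Otherwise $v$ is a $(1,1)$-vertex whose predecessor $a$ satisfies $p_a=p_b$.

Attach to $\alpha$ the big arms of $\beta_1,\beta_2$ constructed above. By (Y2), some path $\alpha\pi$ in this tree is minimal non-free. Here $\pi$ starts with some $\beta_s$, has length at least two, and has interior vertices of in-degree one. By (R), it ends at $a$.

If $\pi$ had length at least three, (2.2) would give $p_a\le p_{u_s}<p_b$. So it has length two. Then $\hat p_{u_s}=p_b=p_a$ forces $d^+(u_s)=1$, and we have a square.

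Now suppose $d^+(v)=2$. We derive a contradiction. Let $\alpha':v'\to b$ be the other incoming arrow. By (Y1), $d^-(u_s)=1$.

If some $\beta_s$ is not triangular, the dual of the first case puts it in a square or diamond, which must contain $\alpha'$. All four paths through $b$ are then free. With the second arrow from $v$, they give a free tree properly containing $\widetilde D_4$.

Thus both $u_s$ are mixed, with triangular arrows $u_s\to v'$ and other arrows $u_s\to k_s$. By (Y1), (R) and Lemma 4.1, the only successor of $k_s$ is $v$. Also $v\ne b$, since $\alpha$ is not one of the $\beta_s$.

Mutate at $u_1$. Now both $u_2$ and $v'$ have in-degree one, so (2.2) excludes an arrow $v'\to b$. There is also no arrow $k_2\to b$. Hence $u_2$ is a fork. By Lemma 4.2, the path $u_2\to v'\to u_1$ ends at the other fork of a diamond. But $u_1$ is mixed. ∎

**Lemma 4.4.** An arrow lying in two triangles is a loop $\eta$, and one of the two triangles is $\eta^3$.

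*Proof.* By (N1), two consecutive arrows determine a triangle. So such an arrow has two non-free continuations, and by (4.1) its target $b$ is a $(2,2)$-vertex. Both arrows leaving $b$ are triangular. By Lemma 4.3, so is the second incoming arrow. Thus $r(b)\ge3$, and (4.1) forces a loop at $b$.

Dually, there is a loop at the source. If the arrow is not itself a loop, its triangle through the loop at $b$ supplies an opposite arrow. These arrows exhaust $Q$, giving $n=2$. So it is a loop $\eta$, and one of its non-free continuations is $\eta$. ∎

## 5. The relations of a reduced algebra

Call a special vertex *pinched* if its face contains a virtual arrow.

**Proposition 5.1.** A reduced algebra is exceptional or is isomorphic to $\Lambda(\mathcal D)$ with $\mathcal D$ admissible. In the second case, at each pinched vertex either of the two idempotents can be chosen as $\epsilon$, independently and with the same $(\Delta,f,E)$. If $\operatorname{char}K\ne2$, all $b_\alpha$ can be taken to be zero.

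The proof occupies this section. We first find $(\Delta,f,E)$, an angle function and a surjection $R\to\Lambda$ with the following property.

**(W)** Every turn equals, in $\Lambda$, a linear combination of words of greater weight.

### 5.1 Constructing the faces

For the Markov quiver, [ES2] says that $\Lambda$ is socle equivalent to a weighted surface algebra. Its $g$-orbit has length six, so all turns lie in $J^3$. Thus (W) holds with $\theta=1/3$. From now on we can use §4.

**Case 1: no $(1,1)$-vertex lies in two squares.** Take the triangles as faces, discarding $\eta^3$ in the situation of Lemma 4.4.

In each diamond, rescale so that its two cycles have equal coefficients in $w_o$. Merge $j_1,j_2$ into a special vertex, choosing either idempotent as $\epsilon$. Replace the $\beta_s$ and the $\gamma_s$ by their sums. Treat the resulting 4-cycle as a square (3.1), with the forks as $u,v$.

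To each square add the arrows $\xi=\alpha\beta'$ and $\eta=\alpha'\beta$, and the faces $(\xi,\alpha',\beta)$ and $(\eta,\alpha,\beta')$. If $u=v$, add just one loop and one face. Call the resulting quiver $\Delta$. Any ordinary arrow not yet in a face is *loose*.

For small rational $\kappa>0$, assign the following weights.

| Arrows | Weight |
|---|---|
| Arrows of squares and diamonds | $1/4-\kappa$ |
| Added arrows $\xi,\eta$ | $1/2+2\kappa$ |
| The loop in a triangle formed by a loop and a 2-cycle | $1/3+2\kappa$ |
| The other two arrows of such a triangle | $1/3-\kappa$ |
| All other ordinary arrows | $1/3$ |

We check (W). In the relation containing a turn of a triangle, the other terms have length at least three, except possibly the term $\eta^2$ from Lemma 4.4. All are heavier than the turn.

The turns $\alpha\beta'$ and $\alpha'\beta$ equal the heavier arrows $\xi$ and $\eta$. Each remaining turn has weight $3/4+\kappa$ and equals a length-three subpath of a square. The generating relations express this subpath through other paths of length at least three. A 4-cycle in $w$ consisting of square and diamond arrows is a square or one of the cycles of a diamond. So each of those other paths has length at least four or contains an arrow of weight at least $1/3-\kappa$. Its weight is at least $5/6-3\kappa$, which proves (W).

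Since $J$ is nilpotent, (W) shows that words without turns span $\Lambda$. Each arrow has at most one continuation in such a word.

Suppose $k$ is a mixed $(2,1)$-vertex, and let $e$ be the sum of the nonspecial vertex idempotents. Then $e_k\Lambda e$ is spanned by initial segments of a single path, so it is uniserial over $e\Lambda e$. By symmetry, $e\Lambda e_k$ is also uniserial. But the two arrows into $k$ start at nonspecial vertices and are independent modulo $J^2$. This contradiction and its dual exclude mixed vertices.

By Lemmas 4.2 and 4.3, a loose arrow would now join two $(1,1)$-vertices, contrary to (2.3). So there are no loose arrows, and $(\Delta,f,E)$ has the required form.

**Case 2: some $(1,1)$-vertex lies in two squares.** Both arrows leaving its successor $b$ are non-triangular, so the other arrow into $b$ is too. By Lemma 4.3, that arrow lies in a square with one of them. Hence $Q$ is the spherical or triangle quiver.

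Write the quartic part of $w_a$ as $\sum h_{st}x_sy_t$. At least three entries of $h$ are nonzero. Compare the generators obtained from $w_a$ with those obtained from (2.1) at the $(1,1)$-vertices. This shows that the generators of $I$ have cubic parts (3.3), and their other terms have length at least five.

In the triangle case, $X_s$ and $Y_s$ are proportional. Since a diagonal entry is nonzero, $h$ is symmetric.

*One entry vanishes.* Relabel the $x$'s and $y$'s separately so that $h_{21}=0$. Proceed as in Case 1 with the squares $x_1y_1$ and $x_2y_2$, which coincide cyclically in the triangle case. Add $3\kappa$ to the weight of each arrow of $x_1$, and subtract $3\kappa$ on $y_1$. Then (3.3) gives (W).

*No entry vanishes and $\det h=0$.* Rescale so that every $X_t$ is proportional to $x_1+x_2$ and every $Y_s$ to $y_1+y_2$. Merge the middle vertices of the $x$'s into a special vertex, and likewise for the $y$'s. We obtain a single square, with the two $(2,2)$-vertices (equal in the triangle case) in the roles of $u,v$. The construction of Case 1 gives (W).

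*No entry vanishes and $\det h\ne0$.* Let $X$ and $Y$ be the spans of the $x_s$ and the $y_t$. Modulo (3.3), $YX$ is spanned by $Y_1x_2$ and $Y_2x_1$. The relation $y_1X_1=0$ involves both with nonzero coefficients. Hence $YX=Y_sX$ for each $s$, and $\alpha_sYX=0$.

By symmetry, (3.3) kills every path of length five. So $J^5=J^6=0$ in $\Lambda$, the higher terms vanish, and $\Lambda$ is exceptional.

### 5.2 Normalizing the relations

Assume (W), with the weights just constructed. Let $\operatorname{tr}$ be a symmetrizing trace on $\Lambda$. Let $F^d$ be the span in $\Lambda$ of the words of weight at least $d$. By (W), it is spanned by the $g$-paths of weight at least $d$.

**Step 1.** *After changing ordinary arrows by terms of greater weight, every turn $\alpha f(\alpha)$ is a combination of heavier $g$-paths starting with $\bar\alpha$.*

Choose $\ell>0$ so that all weights lie in $\ell\mathbb Z$. Suppose the assertion holds modulo $F^{\theta(\alpha f\alpha)+h}$ for every $\alpha$. This is true for $h=\ell$. Write
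$$\alpha f(\alpha)=l_\alpha+\alpha z_{f\alpha},$$
where $l_\alpha$ has the required form. Here $z_\beta$ is a combination of $g$-paths starting with $\bar\beta$, of weight at least $\theta(\beta)+h$.

Replace every ordinary $\beta$ by $\beta-z_\beta$. This preserves the filtration, and the new turn is
$$l_\alpha-z_\alpha f(\alpha)+z_\alpha z_{f\alpha}.$$
Each term of $z_\alpha f(\alpha)$ either is a $g$-path starting with $\bar\alpha$ or contains a turn. Terms of the second kind lie in $F^{\theta(\alpha f\alpha)+h+\ell}$. So do the last product and the error from rewriting in the new arrows. Thus $h$ increases by $\ell$, and the process terminates.

Parallel arrows of $Q$ have equal weights, so the arrows of $Q$ have changed only modulo $J^2$.

**Step 2.** *Words of weight $>1$ containing a turn vanish.*

Otherwise some cyclic word of this kind has nonzero trace. Choose one of maximal weight, and among these a shortest one. Write it as $\alpha f(\alpha)z$.

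If the source of $\alpha$ is special, Step 1 gives $\epsilon\alpha f(\alpha)=\alpha f(\alpha)$, so $z$ does not end with $\epsilon$. Also by Step 1, $\operatorname{tr}(\pi z)\ne0$ for a heavier $g$-path $\pi$ starting with $\bar\alpha$. By maximality, $\pi z$ has no cyclic turn.

Hence $z$ has no turn and ends with $f^2\alpha$. This applies to every turn, so the whole word follows $f$. Then $z=f^2\alpha$ and the weight is $1$, a contradiction.

**Step 3.** *Every face cycle has nonzero trace.*

Let $(\alpha,\beta,\gamma)$ be a face coming from a triangle of $Q$, and suppose $\operatorname{tr}(\alpha\beta\gamma)=0$. By Step 2, a word of positive weight can pair with $\alpha\beta$ only if its weight is at most $\theta(\gamma)$. Such a word is $\gamma$ or a parallel arrow $\gamma'$. Since $\gamma'\bar\alpha$ is a turn, Steps 1 and 2 give $\operatorname{tr}(\alpha\beta\gamma')=0$. Thus all three turns of the face lie in the socle.

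Unless the face is a border loop, we can rotate it so that neither $\alpha\beta$ nor $\beta\gamma$ is closed. Both then vanish. This contradicts Lemma 2.1, since the vertices of the face are $(2,2)$-vertices.

For a border loop $\eta$, the path $\eta\bar\eta$ is nonzero and not closed. So the socle at its vertex lies in $\eta J^2$, and dually in $J^2\eta$. Hence $(\eta-y)\eta=0=\eta(\eta-y')$ for some $y,y'\in J^2$. This again contradicts Lemma 2.1.

Now consider an added face $(\eta,\alpha,\beta')$. The element $\alpha\beta'$ is not in the socle. For $u\ne v$, it is nonzero and not closed. For $u=v$, two free paths of length two start at $v$, so the socle there lies in $J^3$, whereas $\alpha\beta'\notin J^3$.

Thus $\alpha\beta'$ pairs nontrivially with a $g$-path of positive weight at most $\theta(\eta)$. This path is $\eta$ or, when $a$ is special, $\alpha'\epsilon\beta$. Step 1 gives
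$$\alpha\beta'\in\xi\Lambda,\qquad\epsilon\beta\xi=\beta\xi,\qquad\alpha'\beta\in\eta\Lambda.$$
So $\operatorname{tr}(\alpha\beta'\alpha'\epsilon\beta)=\operatorname{tr}(\alpha\beta'\alpha'\beta)$, and by Step 2 this is a multiple of $\operatorname{tr}(\alpha\beta'\eta)$. In either case the face has nonzero trace.

Rescale the arrows so that every face cycle has trace $1$.

**Step 4.** *The required relations hold modulo the socle.*

For an ordinary arrow $\gamma$, expand $\operatorname{tr}(f(\gamma)f^2(\gamma)\gamma)=1$ using Step 1. By Step 2, some power of the $g$-cycle of $\gamma$ has weight $>1$ and nonzero trace. Let $B_\gamma$ be the highest such power. This defines $m_\gamma$, and we put $c_\gamma=1/\operatorname{tr}B_\gamma$. Both are constant on $g$-orbits.

Set $y=f(\gamma)f^2(\gamma)-c_\gamma\gamma^\vee$. We claim that $\operatorname{tr}(yz)=0$ for every word $z$ ending with $\gamma$. If $\theta(z)>\theta(\gamma)$, both terms have trace zero, by Step 2 and maximality of $B_\gamma$. For $z=\gamma$, both have trace $1$. The same holds for $z=\epsilon\gamma$, because $\epsilon\gamma f(\gamma)=\gamma f(\gamma)$ and $\gamma^\vee$ ends with $\epsilon$.

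By Step 1, $y$ is a combination of elements $eCe'$. Here $e$ is fixed, and the cores $C$ start at the first ordinary arrow after $\gamma$ on its $g$-cycle. If $\theta(C)<\theta(B_\gamma)$, the complement $C'$ ends with $\gamma$. Applying Lemma 3.1 to a term of least weight shows that no such $C$ occurs.

The remaining terms pair trivially with $J$, so $y$ lies in the socle. Hence $y=0$ unless $\gamma$ is a loop. For a border loop, $y=b_\gamma\gamma^3$ for some $b_\gamma$. For a loop in a face $(\gamma,\alpha,\beta)$ of length three, $y$ is a multiple of $B_\gamma=\gamma^{m_\gamma}$.

**Step 5.** *Removing socle terms.*

In the last case, replacing $\beta$ by $\beta-\lambda\beta\gamma$ for suitable $\lambda$ removes $y$. For a border loop with $\operatorname{char}K\ne2$, replacing $\gamma$ by $\gamma-\frac12b_\gamma\gamma^2$ does so.

These changes preserve the other relations. In the first case $\beta\gamma^2=0$ by Step 2. In both cases, an affected word $\delta^\vee$ changes by words with a turn, of weight at least
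$$\theta(B_\delta)-\theta(\delta)+\theta(\gamma)>1,$$
because $\theta(\delta)\le1/3\le\theta(\gamma)$. These words vanish.

We obtain an admissible datum and a surjection $\Lambda(\mathcal D)\to\Lambda$. The pulled-back trace is nonzero on all $B_\alpha$, so it is nondegenerate by Proposition 3.2. Hence the surjection is an isomorphism. The choices of $\epsilon$ in §5.1 were arbitrary, which completes the proof of Proposition 5.1. ∎

## 6. Proofs of the main results

### Theorem A: 1 implies 3

We prove the conclusion of Proposition 5.1 for every $\Lambda\in\mathcal Q$, including the freedom of choice at pinched vertices. Call an algebra satisfying that conclusion *standard*.

**Lemma 6.1.** A standard algebra has no mixed vertex. If mutation at a small vertex $v$ increases its number of arrows, the result is standard.

*Proof.* First let the datum be admissible. We list the possibilities for $v$. In each increasing case we check that no new pinched vertex appears, so the freedom of choice is inherited.

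*(a) $v$ belongs to a special vertex that is not pinched.* Let $\tau$ be the opposite arrow of its face. Then $U$ is $\tau$, or $\tau$ plus a multiple of a heavier word. Its entries are independent modulo $J^2$. So $v$ is not mixed and the mutation is not increasing.

*(b) $v$ belongs to a pinched vertex.* The opposite arrow is virtual, so its ends are nonspecial and $v$ is a $(1,1)$-vertex. Choose the presentation in which $e_v=e_i-\epsilon$. The mutation is an unfold, and its two new faces have no special vertex.

*(c) $v$ carries a virtual loop.* As in (3.2), $U=c_\xi^{-1}N-c_\alpha Z$. If the neighbour $b$ is nonspecial, then $Z$ passes through a third vertex, because $n\ge3$. If $b$ is special, then $Z=\epsilon(\beta\alpha\epsilon)^{m_\alpha-1}$, and $m_\alpha\ge3$ because $\theta(\beta\alpha)<1/2$. In both cases $Z\in\operatorname{rad}^2\Gamma$, so the number of arrows is unchanged. Also $d^-(v)=d^+(v)$, so $v$ is not mixed.

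*(d) $v$ lies on a virtual 2-cycle.* The mutation is a fold. It is increasing exactly when the new arrow $\tau$ is not virtual, and then it creates no pinched vertex. If $\tau$ is virtual, then $v$ is a $(1,1)$-vertex. In neither case is $v$ mixed.

*(e) None of these holds.* Then $v$ is a $(2,2)$-vertex with nonspecial neighbours, and the mutation is a flip. If it is increasing, it destroys a virtual arrow, say $\gamma_1$. The face of its virtual partner is $(g\gamma_1,g\alpha_1,g^{-1}\beta_1)$.

A new virtual arrow outside the two new faces is the partner of some $\nu_{ts}$. It must be $g\alpha_1$ or $g^{-1}\beta_1$, and it joins two neighbours of $v$. Then all vertices of its face are neighbours of $v$, so they are nonspecial. No pinched vertex is created.

These moves leave the $b_\alpha$ unchanged.

It remains to consider exceptional algebras. They have no $(1,2)$- or $(2,1)$-vertices. For a triangle algebra, (3.3) gives $\operatorname{rk}N=\operatorname{rk}U$ at all three vertices. The mutations of a spherical algebra are exceptional by definition, up to relabelling.

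In the other three families, the formulas of §3.2 show that the entries of $U$ are independent modulo $J^2$ at every small vertex, with one exception. That exception is the middle vertex of $x_2$ in the once-folded algebra, and its mutation is the twice-folded algebra. ∎

Now use induction on the number of arrows. A reduced algebra is standard by Proposition 5.1. If $\Lambda$ is not reduced, some sequence of mixed mutations leads to an algebra $\Lambda_1$ with a small vertex $v$ such that $\mu_v\Lambda_1$ has fewer arrows.

By induction, $\mu_v\Lambda_1$ is standard. By Proposition 2.2 and Lemma 6.1, so is $\Lambda_1$. It therefore has no mixed vertex. So the sequence of mixed mutations was empty, and $\Lambda=\Lambda_1$ is standard.

### The remaining implications

Condition 2 implies condition 1 by tensoring a periodic bimodule resolution with the simple modules.

Assume condition 3. By §3, $\Lambda$ is TSP4, so only infinite representation type remains. Mutation preserves representation type, and an algebra with fewest arrows in its mutation class is reduced. We may therefore assume $\Lambda$ is reduced.

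If $Q$ is the Markov quiver, there is a Kronecker quotient. Otherwise, join forward arms of two arrows with a common source, which exist by (2.3). This gives arbitrarily long free lines or a free tree containing some $\widetilde D_m$. Hence $\Lambda$ is representation-infinite. ∎

### Proof of Corollary B

The first assertion follows from Theorem A and (2.2).

Write $\Lambda=\Lambda(\mathcal D)$. If a face has three special vertices, it is the only face. The Gabriel quiver is then 2-regular with six vertices and no loops. By [ES2], together with the absence of socle deformations when there are no border loops [ES1], $\Lambda$ is a weighted surface algebra or a higher tetrahedral algebra.

Otherwise, faces with one special vertex split into blocks of type IV, and faces with two split into blocks of type V. Unfolding all special vertices gives a weighted surface algebra. Folding back performs exactly the mutations that create these blocks, one for each block IV and two for each block V.

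The two outlets of a block IV coincide only when its face consists of a loop and a 2-cycle through the special vertex. That face and the special loop then exhaust $\Delta$, so $n=3$. ∎

## References

- [CB] W. Crawley-Boevey, *Functorial filtrations II: clans and the Gelfand problem*, J. London Math. Soc. 40 (1989).
- [D] A. Dugas, *Tilting mutation of weakly symmetric algebras and stable equivalence*, arXiv:1110.1679.
- [DS] P. Dowbor, A. Skowroński, *On Galois coverings of tame algebras*, Arch. Math. 44 (1985).
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I: Mutations*, Selecta Math. 14 (2008).
- [E] K. Erdmann, *Blocks of Tame Representation Type and Related Algebras*, Lecture Notes in Math. 1428, Springer, 1990.
- [EHS] K. Erdmann, A. Hajduk, A. Skowyrski, *Tame symmetric algebras of period four*, arXiv:2304.08414.
- [EJS] K. Erdmann, A. Jaworska-Pastuszak, A. Skowyrski, *Tame symmetric algebras of period four with small Gabriel quivers*, arXiv preprint, March 2026.
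- [ES1] K. Erdmann, A. Skowroński, *Weighted surface algebras*, J. Algebra 505 (2018).
- [ES2] K. Erdmann, A. Skowroński, *Algebras of generalized quaternion type*, Adv. Math. 349 (2019).
- [ES3] K. Erdmann, A. Skowroński, *Weighted surface algebras: general version*, J. Algebra 544 (2020).
- [G] C. Geiss, *On degenerations of tame and wild algebras*, Arch. Math. 64 (1995).
- [GSS] E. Green, N. Snashall, Ø. Solberg, *The Hochschild cohomology ring of a selfinjective algebra of finite representation type*, Proc. Amer. Math. Soc. 131 (2003).
- [HSS] T. Holm, A. Skowroński, A. Skowyrski, *Virtual mutations of weighted surface algebras*, arXiv:2006.13075.
- [K] H. Krause, *Stable equivalence preserves representation type*, Comment. Math. Helv. 72 (1997).
- [L] S. Ladkani, *From groups to clusters*, arXiv:1608.00321.
- [LF] D. Labardini-Fragoso, *Quivers with potentials associated to triangulated surfaces*, Proc. London Math. Soc. 98 (2009).
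- [P] J. A. de la Peña, *On the dimension of the module-varieties of tame and wild algebras*, Comm. Algebra 19 (1991).
- [R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989); *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).
- [SS] A. Skowroński, A. Skowyrski, *Generalized weighted surface algebras*, arXiv:2106.15218.
- [Z] H. Zhang, *Local forms for the double $A_n$ quiver*, arXiv:2412.10042.
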